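# Fortuitous runs of flips sort a random stack of $n$ burnt pancakes with $n+O(n/\log n)$ flips in nearly linear time

Claude

*Autonomous unpublished manuscript*

## I Introduction

In 1979, Gates and Papadimitriou [1] showed that $(5n+5)/3$ flips sort any stack of $n$ unburnt pancakes, and that $2n+3$ flips suffice for burnt ones. The best published worst-case bounds are $18n/11+O(1)$ and $2n-O(1)$; see [2], [4] and the recent account in [8].

In 1997, Heydari and Sudborough [3] sorted the stack $-I_n$ with "fortuitous sequences". These begin with freely chosen flips, after which a long series of forced flips happens to be possible.

In 2011, Cibulka [5] studied random stacks. He gave polynomial algorithms using on average $7n/4+O(1)$ flips for burnt pancakes and $17n/12+O(1)$ flips for unburnt ones. He showed that burnt pancakes need $n+\Omega(n/\log n)$ flips on average, and conjectured that some algorithm reaches $n+\Theta(n/\log n)$. He also proposed a polynomial heuristic, supported only by experiments: when stuck, make the flip followed by the longest series of flips creating adjacencies.

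In 2015, Bulteau, Fertin and Rusu [6] proved that finding a shortest sequence is NP-hard for unburnt pancakes.

In 2016, Pierre [7] explained the abundance of fortuitous sequences by a heuristic count: a forced flip is possible about half of the time, and the orders of the free flips are numerous enough to make up for this. He then built such sequences explicitly for $-I_n$.

This paper turns that count into an efficient algorithm for random stacks. Throughout, $\log$ is in base 2.

**Theorem.** *Fix $0<\delta\le1$. There is a randomized algorithm which sorts every stack of $n$ burnt pancakes in time $O(n^{1+\delta})$. On a uniformly random stack, its expected number of flips is at most*
$$n+\frac{n}{\delta\log n}+O\!\left(\frac{n\log\log n}{\log^2 n}\right).$$
*For $\delta=1$ this is optimal up to the error term, even among algorithms with unlimited time. The upper bound also holds for unburnt pancakes.*

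| average number of flips | burnt | unburnt |
|---|---|---|
| polynomial time, [5] | $7n/4+O(1)$ | $17n/12+O(1)$ |
| time $O(n^{1+\delta})$, here | $n+O(n/\log n)$ | $n+O(n/\log n)$ |
| time $O(n^2)$, here | $n+(1+o(1))\,n/\log n$ | $n+(1+o(1))\,n/\log n$ |
| lower bound | $n+(1-o(1))\,n/\log n$, here | $n-2$, [5] |

So the bound conjectured by Cibulka is reached in nearly linear time, and the best possible constant is reached in quadratic time.

The difficulty is that choosing a lucky flip biases the rest of the stack. We use a rule under which the order of the choices is exactly independent of the positions of the pancakes, although nearly every choice is lucky.

Section II fixes the notation and proves the lower bound. Section III defines fortuitous runs. Section IV studies one run under random flips. Section V gives the rule which decides when each run is played. Section VI combines two passes of this rule into a sorting algorithm. Section VII collects the results, section VIII is the bibliography, and section IX gives pseudo-code.

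## II The burnt pancakes problem: bounds on the average $\bar g(n)$

A stack is a signed permutation, written with its top on the left. Flip $f_i$ reverses the $i$ top pancakes and changes their signs. Let $g(S)$ be the least number of flips turning $S$ into $I_n=[1\ 2\ \dots\ n]$, and let $\bar g(n)$ be its average over the $2^nn!$ stacks.

Pancake $i$ has a clean face $i^-$ and a burnt face $i^+$. The plate has one face, $(n+1)^-$. One face is the *top* of the stack. The other $2n$ faces touch in pairs, called *contacts*. The *upper* face of a contact belongs to the pancake above it. The contacts $\{i^+,(i+1)^-\}$ of $I_n$ are the *adjacencies*.

Suppose that the top is $x$, and that we flip at a contact with upper face $z$ and lower face $y$. This contact is replaced by $\{x,y\}$, and $z$ becomes the top. All other contacts survive, and those lying above the spatula are turned over.

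### IIa Simple upper bound: three flips per missing adjacency

A stack with $b$ missing adjacencies consists of $b$ sorted blocks, lying on a part which is already in place. Bring the block of largest pancakes to the top, turn it over if necessary, and flip it into place. Repeating this sorts the stack with at most $3b$ flips.

### IIb Lower bound on $\bar g(n)$ by counting

We sharpen the count of [5]. Each of the $n$ contacts of a random stack is an adjacency with probability $1/(2n)$. So all but a fraction $1/\sqrt n$ of the stacks have at most $\sqrt n$ adjacencies.

Build such a stack from $I_n$. Call a flip *new* if it cuts a contact of $I_n$ for the first time. At least $n-\sqrt n$ flips must be new. Put
$$J=\left\lfloor \frac n{\log n+2\log\log n}\right\rfloor .$$
If the sequence has length at most $n+J-\sqrt n$, then at most $J$ of its flips are not new.

There are at most $\binom{m+j}{j}\,n!\,n^j$ sequences with $m$ new flips and $j$ others. Hence the number of stacks obtained in this way is at most $(n+1)^2\binom{n+J}{J}n^J\,n!$. Moreover
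$$\log\left(\binom{n+J}{J}n^J\right)\le J(\log n+\log\log n+O(1))\le n-J(\log\log n-O(1)).$$
So these stacks form an exponentially small fraction in $J$ of all stacks. This proves that
$$\bar g(n)\ge n+\frac n{\log n}-O\!\left(\frac{n\log\log n}{\log^2n}\right).\tag{1}$$

## III Fortuitous runs

A *run* is a sequence of $k$ distinct contacts, each written as an ordered pair:
$$(y_1,z_1),\ (y_2,z_2),\ \dots,\ (y_k,z_k).$$
To *play* it is to flip at these contacts in this order. The run is *fortuitous* if $z_t$ is the upper face of its contact when its turn comes, for every $t$.

Playing a fortuitous run creates the $k-1$ contacts $\{z_t,y_{t+1}\}$. It also joins the old top to $y_1$ by a contact which we call a *link*, and leaves $z_k$ on top. If the pairs $\{z_t,y_{t+1}\}$ are adjacencies, only the first flip is wasted.

For example, in $[1\ {-2}\ {-4}\ 3]$ the run $(4^+,2^-),(1^+,2^+),(3^-,4^-)$ is fortuitous:
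$$[1\ {-2}\ {-4}\ 3]\to[2\ {-1}\ {-4}\ 3]\to[{-2}\ {-1}\ {-4}\ 3]\to[4\ 1\ 2\ 3].$$

Counting as in [7], a run is fortuitous with probability $2^{-k}$, and about $n/k$ disjoint runs are available. So one expects to find a fortuitous run as long as $k$ is a little below $\log n$. We have to make this true about $n/k$ times in succession.

### IIIa Signs and depths

The *sign* of the contact $(y_t,z_t)$ is $+$ when $z_t$ is its upper face, and $-$ otherwise. In the example the initial signs are $(+,-,+)$.

Whether a flip turns a contact over depends only on which of the two contacts is higher. The new order of the contacts also depends only on the old order. Hence **for each vertical order of the contacts of a run, exactly one sign vector makes it fortuitous.**

For the analysis we give the contacts *depths* in $(0,1)$, increasing down the stack. A flip at depth $u$ acts on a contact of depth $x$ and sign $s$ by
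$$(x,s)\mapsto(u-x,-s)\quad\text{if }x<u,\qquad (x,s)\mapsto(x,s)\quad\text{otherwise.}$$

The state of a run is a point of $\Omega=((0,1)\times\{\pm\})^k$. We give $\Omega$ the uniform probability measure and ignore null sets. The flip at depth $u$ defines a measure-preserving involution $\Phi_u$ of $\Omega$. The fortuitous states form a set $A$ of measure $2^{-k}$.

## IV One run under random flips

On $L^2(\Omega)$ put
$$PF(\xi)=\int_0^1F(\Phi_u\xi)\,du,\qquad h=1_A-2^{-k}.$$
The operator $P$ is self-adjoint, with spectrum in $[-1,1]$. We shall prove that, for $k\ge3$ and $H\ge3$,
$$\left\langle h,\ (I-P+H^{-1}I)^{-1}h\right\rangle\le 90\,k^2\,2^{-k}\ln H.\tag{2}$$
The method is comparison along short paths, as in [9].

For real $F\in L^2(\Omega)$ write $\Delta(\xi,u)=(F(\xi)-F(\Phi_u\xi))^2$ and
$$\mathcal E=\langle F,(I-P)F\rangle=\tfrac12\iint\Delta,\qquad Q=\mathcal E+\|F\|^2/H .$$

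### IVa Turning one contact over with three flips

Fix $t\le k$, and let $x$ be the depth of contact $t$. Let $\alpha<x<\beta$ be the depths of its two vertical neighbours among the contacts of the run. When a neighbour is missing, take $\alpha=0$ or $\beta=1$. Put $a(\xi)=\min(x-\alpha,\beta-x)$.

Let $\sigma_t$ change the sign of contact $t$ and replace $x$ by $\alpha+\beta-x$. This is a measure-preserving involution. It preserves $\alpha$, $\beta$, $a$ and the vertical order.

For $0<s<a(\xi)$ put $u=\beta-s$ and $u'=\beta-\alpha-2s$. The product $\Phi_u\Phi_{u'}\Phi_u$ reverses the slice $(\alpha+s,\beta-s)$ and fixes the rest. So it sends $\xi$ to $\sigma_t\xi$, and
$$(F(\xi)-F(\sigma_t\xi))^2\le3\big(\Delta(\xi,u)+\Delta(\Phi_u\xi,u')+\Delta(\sigma_t\xi,u)\big).$$

We integrate over $\xi$ and $0<s<a(\xi)$. The maps $(\xi,s)\mapsto(\xi,u)$ and $(\xi,s)\mapsto(\sigma_t\xi,u)$ are injective and preserve measure. So the first and third terms in the bracket each contribute at most $2\mathcal E$.

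For the middle term, use the variables $\eta=\Phi_u\xi$ and $u$. This change of variables is also injective and preserves measure. Fix $\eta$. Contact $t$ is the highest one in $\eta$, so $u$ lies in one of the $k$ intervals into which the contacts divide the depths below it. We have
$$u'=(u-\alpha)+u-\beta,$$
where $\beta$ is the deeper end of that interval. On the first interval $\alpha=0$. On the others, $u-\alpha$ is the depth of the second highest contact of $\eta$. Thus on each interval $u'$ is an affine function of $u$, of slope 2 or 1. The middle term therefore contributes at most $2k\mathcal E$.

It follows that $\int a\,(F-F\circ\sigma_t)^2\le6(k+2)\mathcal E$. Also $\int(F-F\circ\sigma_t)^2\le4\|F\|^2$. Together these give
$$\int(a+1/H)\,(F-F\circ\sigma_t)^2\le10kQ.\tag{3}$$

The depths are independent and uniform, so $\Pr(a<y)\le2ky$. Hence
$$\int\frac1{a+1/H}=\int_0^\infty\frac{\Pr(a<y)}{(y+1/H)^2}\,dy\le2k\ln(H+1)+1\le3k\ln H.\tag{4}$$

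### IVb Freeing the signs one at a time

Let $A_t$ be the set of states whose signs $t+1,\dots,k$ are those which $A$ prescribes for their vertical order. Put $h_t=2^{-t}1_{A_t}$. Then $h_0=1_A$, $h_k=2^{-k}$ and $h_t=(h_{t-1}+h_{t-1}\circ\sigma_t)/2$. So
$$\langle h,F\rangle=\frac12\sum_{t=1}^k\langle h_{t-1},\,F-F\circ\sigma_t\rangle .$$

For any fixed depths, the mean of $h_{t-1}^2$ over the signs is $2^{-k-t+1}$. By Cauchy–Schwarz, (3) and (4),
$$\langle h_{t-1},\,F-F\circ\sigma_t\rangle^2\le2^{-k-t+1}\cdot3k\ln H\cdot10kQ .$$
Since $\left(\frac12\sum_{t\ge1}2^{-(t-1)/2}\right)^2<3$, we obtain $\langle h,F\rangle^2\le90k^22^{-k}(\ln H)\,Q$.

Now take $F=(I-P+H^{-1}I)^{-1}h$. Then $Q=\langle h,F\rangle$, and (2) follows.

## V Playing all the runs: the ticket rule

Let $k\ge3$ be odd and $w$ even. Let $L$ be a positive integer such that $H=2^kL\le w-1$.

We are given $wk$ contacts of a stack, listed in a uniformly random order with uniformly random orientations. The list is cut into $w$ consecutive runs. Assign to these contacts, from top to bottom, the sorted values of $wk$ independent uniform numbers. Then, along the list, all depths and all signs are independent and uniform.

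Let $s_r\in\{\pm\}^k$ be the initial sign vector of run $r$. At any later moment, the *target* of an unplayed run is the unique initial sign vector which would make it fortuitous at that moment.

The place of a flip does not depend on the sign of its contact. So **targets depend only on the initial depths and on the sequence of runs already played.**

### Va The rule

Each run $r$ has $H$ *tickets* $(v,j)$, with $v\in\{\pm\}^k$ and $1\le j\le L$. It *owns* the ticket $(s_r,j_r)$, where $j_r$ is drawn uniformly at the start.

There are $H$ rounds, numbered $i=0,\dots,H-1$. In each round we test the unplayed runs in the order $r=1,\dots,w$. A test of run $r$ has three steps.

1. Compute its target $v$. If some ticket $(v,j)$ of this run is still uncalled, *call* the one with the least $j$. In this case put $p=1/R$, where $R$ is the number of uncalled tickets of the run before this test. If there is no such ticket, put $p=0$.
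2. If the called ticket is the one it owns, play the run. It is fortuitous, because $v=s_r$.
3. Otherwise play it anyway with probability $q$, where $p+(1-p)q=1/(H-i)$. We then say that the run is *forced*.

At most one ticket of a run is called per round. So $R\ge H-i$, and $q\in[0,1]$ whenever step 3 is reached. The rule is related to the greedy rejection sampling of Harsha, Jain, McAllester and Radhakrishnan [10].

### Vb The order of play is independent of the depths

Condition on the depths and on the outcomes of all tests so far. These determine all past targets and called tickets, and the present target.

Consider an earlier test of a run which is still unplayed. Its outcome "not played" has probability 0 if the owned ticket was called. Otherwise it has probability $1-q$, whichever ticket is owned. Tests of other runs do not involve this ticket. So the owned ticket is uniform among the uncalled ones.

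Consequently the present test plays the run in step 2 with probability $p$, and in step 3 with probability $1/(H-i)-p$. The total is $1/(H-i)$, whatever the depths and the past. In particular every run is played by the last round.

Let $\tau_r$ be the round in which run $r$ is played. We have proved that **$\tau_1,\dots,\tau_w$ are independent, uniform on $\{0,\dots,H-1\}$, and independent of the depths.**

### Vc The targets of a run are evenly spread

Fix $r$. Imagine that run $r$ is never played, while each other run $r'$ is played in round $\tau_{r'}$. Let $v_0,\dots,v_{H-1}$ be the targets of run $r$ at its $H$ tests. They do not depend on $\tau_r$, and they agree with the true targets until run $r$ is played.

Condition on the $\tau_{r'}$ for $r'\ne r$. The contacts of the other runs are then flipped in a fixed order. When the turn of a contact comes, its depth is the image of its initial depth under a measure-preserving map determined by the earlier flips. Hence the depths of these flips are independent and uniform. They are also independent of the initial depths of run $r$.

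Give run $r$ a fresh uniform sign vector. Its state is then uniform on $\Omega$, and evolves as the stationary Markov chain $P$. It lies in $A$ at tests $i$ and $i'$ exactly when the fresh vector equals both $v_i$ and $v_{i'}$. So if $N$ other runs are played between these two tests,
$$\Pr(v_i=v_{i'})=2^k\langle1_A,P^{kN}1_A\rangle=2^{-k}+2^k\langle h,P^{kN}h\rangle .$$

Now remove the conditioning, and put $d=|i-i'|$. Each other run is played between the two tests with probability $d/H$, independently. So the mean of $P^{kN}$ is $\gamma_d(P)$, where
$$\gamma_d(\lambda)=\left(1-\frac dH(1-\lambda^k)\right)^{w-1}.$$

Let $\lambda\in[-1,1]$. Since $k$ is odd, $1-\lambda^k\ge(1-\lambda)/2$. Since $w-1$ is odd and at least $H$,
$$\gamma_d(\lambda)\le e^{-d(1-\lambda)/2}.$$
Indeed the left side is negative when the bracket is negative, and otherwise we use $1-x\le e^{-x}$. Hence
$$\sum_{i,i'}\gamma_{|i-i'|}(\lambda)\le2H\min\left(H,\frac4{1-\lambda}\right)\le\frac{10H}{1-\lambda+1/H}.$$

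Let $n_v$ be the number of rounds $i$ with $v_i=v$. By the spectral theorem and (2),
$$\mathbb E\sum_v(n_v-L)^2=\sum_{i,i'}\left(\Pr(v_i=v_{i'})-2^{-k}\right)\le900\,Hk^2\ln H.\tag{5}$$

### Vd Few runs are forced

In the imaginary process of Vc, the number of tests of run $r$ which call no ticket is
$$Z=\sum_v\max(n_v-L,0)=\frac12\sum_v|n_v-L| .$$
By (5) and Cauchy–Schwarz, $\mathbb EZ\le15k\sqrt{2^kH\ln H}$.

Let $p_i$ be the value of $p$ in round $i$ of that process. It is independent of $\tau_r$, and $\Pr(\tau_r\ge i)=(H-i)/H$. So by Vb,
$$\Pr(r\text{ is forced})=\frac1H\,\mathbb E\sum_{i=0}^{H-1}\big(1-(H-i)p_i\big).$$

The $Z$ rounds without a call contribute 1 each to the sum. In the other rounds $R\le H-i+Z$, so the contribution is at most $Z/(H-i)$. The sum is therefore at most $(2+\ln H)Z$. This proves that
$$\Pr(r\text{ is forced})\le15k\,(2+\ln H)\sqrt{\frac{\ln H}L}.\tag{6}$$

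## VI Combination of two passes

It remains to supply uniform lists whose consecutive faces form adjacencies, to deal with forced runs, and to remove the links.

We give each face a *name*, which is its place in the input stack. The stack of names is then fixed, and all the randomness lies in which pairs of names should become adjacent.

Just before playing a forced run, we exchange the two names of each of its contacts where $s_r$ differs from the target. This costs no flip, and makes the run fortuitous in terms of names. We shall pay for these exchanges at the end. From now on "face" means "name".

### VIa From a threading to a uniform list

Let $X$ be a set of $2m+1$ faces, with a *root* $v_0$ and a partition $M$ of the other faces into $m$ pairs. A *threading* of $M$ is an ordering and orientation $(u_1,v_1),\dots,(u_m,v_m)$ of these pairs. Its *wishes* are the $m$ pairs $\{v_{i-1},u_i\}$.

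For example, let the root be the plate and let $M$ pair the two faces of each pancake. Reading the pancakes from $n$ down to 1, burnt face first, gives a threading whose wishes are the adjacencies. It is uniform when the input is uniform.

Suppose that $X$ consists of the top and of the faces of $m$ *marked* contacts. Suppose also that the threading is uniform, given the stack of names. We construct a uniform list $(y_1,z_1),\dots,(y_m,z_m)$ of the marked contacts, such that on average all but $O(\log m)$ wishes are among the pairs $\{z_t,y_{t+1}\}$. The construction follows alternating paths, as in the breakpoint graph [11], and is a form of the Feller coupling [12].

Add to $X$ a dummy point, paired with the root. Any perfect matching $\mu$ of these $2m+2$ points forms alternating cycles with the pairs. *Read* $\mu$ as follows.

- Start at the root, and follow alternately $\mu$ and $M$.
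- Whenever a cycle closes and some pair is unread, make a *break*: jump to a uniformly chosen unread face, and cross its pair of $M$.

This gives a threading and a set of breaks, which together determine $\mu$.

Let $\mu$ be uniform, and suppose that $j\ge1$ pairs are unread. The next edge of $\mu$ has $2j+1$ equally likely ends. One closes the cycle, and the others are the unread faces. So the threading is uniform, and the breaks occur independently of it and of one another, with probabilities $1/(2j+1)$. Their expected number is at most $\frac12\ln(2m+1)$.

We use this fact in both directions.

1. Add independent breaks with these probabilities to the given threading. This defines a uniform matching $\mu$, which contains all the wishes except at most one per break.
2. Read $\mu$ again, now with the top as root and the marked contacts as pairs. This gives a uniform list. The edges of $\mu$ inside $X$ are all of the form $\{z_t,y_{t+1}\}$, except at most one per break and one at the top.

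So at most $1+\ln(2m+1)$ wishes are lost on average.

### VIb One pass

A *pass* starts from $m$ marked contacts and a uniform threading, as in VIa. Put $w=2\lfloor m/(2k)\rfloor$.

1. Build the list of VIa. Keep its first $wk$ entries and cut them into $w$ runs. Fewer than $2k$ more wishes are lost.
2. Shuffle the runs uniformly, and reverse each with probability $1/2$. The reverse of $(y_1,z_1),\dots,(y_k,z_k)$ is $(z_k,y_k),\dots,(z_1,y_1)$.
3. Play the shuffled runs by the ticket rule, exchanging names in the forced ones.

Given the set of kept contacts, the shuffled list is uniform and independent of the shuffle. So section V applies. The pass makes $wk\le m$ flips. It creates every contact $\{z_t,y_{t+1}\}$ lying inside a run, and no later flip of the pass cuts it.

The pass also creates $w$ links, which become the marked contacts. Their faces and the new top consist of the old top and the $2w$ ends of the runs. Take the old top as root, and pair the two ends of each run.

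The order and directions of the runs *before* the shuffle form a threading of these pairs. Its wishes include the $w-1$ pairs $\{z_t,y_{t+1}\}$ which lie between consecutive runs.

Step 3 uses only the shuffled list and its own random choices. So this threading is uniform, given the new stack of names, and another pass may follow.

### VIc The algorithm

Let $n$ be large. Put $L=\lceil\log^9n\rceil$, and let $k$ be the largest odd integer with $2^k\le n^\delta/\log^{12}n$. Then
$$k=\delta\log n-O(\log\log n),\qquad H=2^kL\le 2n^\delta/\log^3n .$$

The algorithm makes a first pass on all $n$ contacts, a second pass on the links of the first, and finishes by IIa. The second pass has at least $n/k^2-O(1)$ runs, so $H\le w-1$ holds in both passes. The two passes make at most $n+n/k$ flips.

By (6), a run is forced with probability $O(1/\log^2n)$. A forced run causes at most $k$ exchanges. So the expected number of exchanges is $O(n/\log^2n)$.

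An adjacency is present after the two passes unless one of the following holds.

- It was lost while building or truncating a list. This concerns $O(\log n)$ adjacencies on average.
- It lies between two runs of the second pass. This concerns at most $n/k^2$ adjacencies.
- One of its two names was exchanged. This concerns at most two adjacencies per exchange.

So IIa adds $O(n/\log^2n)$ flips on average. The expected total is at most
$$n+\frac nk+O\!\left(\frac n{\log^2n}\right)=n+\frac n{\delta\log n}+O\!\left(\frac{n\log\log n}{\log^2n}\right).\tag{7}$$

### VId Running time

We count operations on words of $O(\log n)$ bits, including draws of uniform integers. The depths occur only in the analysis.

Store the stack in a splay tree with reversal bits [13] and subtree sizes. A flip, or a query for the position and orientation of a face, takes amortized time $O(\log n)$.

A test locates the $k$ contacts of a run and simulates its $k$ flips on these contacts alone. The target differs from $s_r$ exactly at the contacts found with the wrong face up. This takes time $O(k\log n+k^2)$, and there are $O(Hn/k)$ tests.

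The called tickets are recorded by $2^k$ counters per run. The lists take linear time, and there are $O(n)$ flips. So the total time is $O(Hn\log n+n\log n)=O(n^{1+\delta})$.

## VII Results

Bound (7) and section VId give the algorithm of the theorem. Bound (1) shows that it is optimal for $\delta=1$, up to the error term. In particular
$$\bar g(n)=n+\frac n{\log n}+O\!\left(\frac{n\log\log n}{\log^2n}\right).$$

The quadratic algorithm is also close to optimal on individual stacks. If it uses $T$ flips on $S$, then $T-g(S)$ is nonnegative and has mean $O(n\log\log n/\log^2n)$. By Markov's inequality, with probability tending to 1,
$$T\le g(S)+\frac{n}{\log^{3/2}n}.$$

To sort unburnt pancakes, give them independent random signs and sort the resulting burnt stack. So (7) holds for them too. Their optimal average is at least $n-2$ by [5]. Hence a random unburnt stack is sorted in time $O(n^{1+\delta})$ with an expected number of flips within a factor $1+O(1/\log n)$ of the optimal average.

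We have not determined the second term of the optimal average for unburnt pancakes. The results are asymptotic, and the constants have not been tuned for practical values of $n$.

## IX Annex: the ticket rule in pseudo-code

```
for each run r:
    s[r] = its present sign vector
    j[r] = uniform in 1..L
    R[r] = H
    c[r][v] = 0 for every sign vector v

for i = 0 to H-1:
    for each unplayed run r, in increasing order:
        v = target of r;  p = 0;  hit = false
        if c[r][v] < L:
            p = 1/R[r];  R[r] -= 1;  c[r][v] += 1
            hit = (v == s[r] and c[r][v] == j[r])
        if hit:
            play r
        else, with probability (1/(H-i) - p)/(1 - p):
            exchange names in the contacts of r where v and s[r] differ
            play r
```
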